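\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Very ampleness on slc surfaces]{Very ampleness on semi-log canonical Calabi--Yau and Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a complex projective semi-log canonical surface with reduced boundary, such that $-(K_X+\Delta)$ is nef, and let $L$ be an ample line bundle on $X$. We show that $2L$ is base point free and $4L$ is very ample. Furthermore $3L$ is very ample except in two explicit configurations, in which it is not. In particular, the theorems of Lefschetz and of Mayer and Saint-Donat hold for all semi-log canonical surfaces with trivial dualizing sheaf. We also prove Fujita's very ampleness bound for adjoint line bundles on $(X,\Delta)$.
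\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a complex projective variety $X$. Some multiple of $L$ is very ample, and one would like to know which. On a curve of genus one $3L$ suffices, and this remains true on the polygons of rational curves to which such a curve degenerates. In dimension two the classical result is

\begin{thm}\label{classical}
If $X$ is a smooth projective surface with $K_X\equiv 0$, then $2L$ is base point free and $3L$ is very ample.
\end{thm}

This is due to Lefschetz for abelian surfaces, and to Mayer \cite{Ma} and Saint-Donat \cite{SD} for K3 surfaces. The general case follows from Reider's method \cite{R}, which attaches a Bogomolov unstable bundle to a subscheme that is not separated, and then rules out the destabilizing divisor by the Hodge index theorem.

The surfaces on the boundary of the corresponding compact moduli spaces are semi-log canonical, or slc: see \cite{A,AET}. They may be reducible, and may have points of arbitrarily large embedding dimension. One is led to ask:

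\begin{question}
Does Theorem \ref{classical} hold for slc surfaces?
\end{question}

There are results for particular degenerations. Shepherd-Barron \cite{SB} treats the multiples $mL$, $m\geq4$, on semistable degenerations of K3 surfaces. Alexeev and Nakamura \cite{AN} show that $(2g+1)L$ is very ample on their degenerate abelian varieties of dimension $g$. For arbitrary slc surfaces Fujino \cite{F2} has proven a freeness theorem of Fujita type. In our situation it shows that $3L$ is free, and Castelnuovo--Mumford regularity then shows that $9L$ is very ample. In the opposite case, where $K_X+\Delta$ is ample of index $I$, Liu and Rollenske have proven that $5I(K_X+\Delta)$ is very ample \cite{LR2}, improving their earlier bound \cite{LR1}.

In this paper we answer the question completely, and we allow any anti-nef log canonical class. To describe the exceptions, let $S$ be a component of the normalization $\nu$ of $X$, and let $D\subset S$ be the sum of the conductor and the preimage of $\Delta$. We call $S$ \emph{special} if $L^2=1$ on $S$, and $\nu(p)=\nu(p')$ for two distinct points $p,p'$ in one of the following situations:
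\begin{itemize}
\item[(i)] $S$ is a del Pezzo surface of degree one with Du Val singularities, $D$ is a smooth rational curve, and $p,p'\in D$ are dihedral points (see Section \ref{notation});
\item[(ii)] $S=\PP^2$, $D$ consists of a line and a smooth conic meeting in $p,p'$, and the conic is glued to itself by the involution that fixes $p$ and $p'$.
\end{itemize}

\begin{thm}\label{main}
Let $(X,\Delta)$ be a projective slc surface over $\mathbb{C}$, with $\Delta$ reduced and $-(K_X+\Delta)$ nef. Let $L$ be an ample Cartier divisor. Then:
\begin{itemize}
\item[a)] $mL$ is base point free for $m\geq 2$, and very ample for $m\geq4$;
\item[b)] $3L$ is very ample if and only if $X$ has no special component.
\end{itemize}
\end{thm}

Special components do occur with $\Delta=0$ and $2K_X\sim0$, so the answer to the question is negative in general, and the bound $4$ is sharp. On the other hand we have:

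\begin{cor}\label{maincor}
In the situation of Theorem \ref{main}, $3L$ is very ample if $K_X+\Delta$ is Cartier, or if $-(K_X+\Delta)$ is ample, or if $X$ is irreducible.
\end{cor}

We can also treat adjoint line bundles, with the bounds that Fujita's conjecture and Reider's theorem give for smooth surfaces.

\begin{thm}\label{adjoint}
Let $(X,\Delta)$ and $L$ be as in Theorem \ref{main}, and let $M$ be a Cartier divisor such that $M-(K_X+\Delta)-aL$ is nef. Then $M$ is very ample if $a=4$, or if $a=3$ and $L^2\geq2$ on every component of $X$.
\end{thm}

We start with two examples, after which the proof runs as follows. In Section \ref{locus} we restrict to the non-klt locus $W$ and apply the curve embedding theorem of \cite{CFHR}, as Liu and Rollenske do in \cite{LR1}. What remains is a vanishing problem on the minimal resolution $Y$ of each component. In Section \ref{reider} we produce the destabilizing divisor, using Sakai's version \cite{Sa} of Reider's method.

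The difficulty is that the local term in Reider's inequality grows with the multiplicity of the singular points, and with the number of sheets of $X$ through a point. The unbounded part of this term comes from the discrepancy divisor $B$. In Section \ref{bounds} we show, by adjunction theory on $Y$, that $2L-B$ is nef. We may then apply the Hodge index theorem to $aL-B$ in place of $L$, and the remaining local terms add up to at most $2$.

Section \ref{free} proves that $2L$ is free, Section \ref{local} computes the local terms, and Section \ref{va} proves Theorem \ref{adjoint}. The last section deals with the components of degree one, where the exceptions appear.

\section{Two examples}\label{examples}

\subsection{Example with a point of high multiplicity}
Let $X$ be normal with $K_X\sim0$, and suppose its only singular point $p$ is simple elliptic. Let $Z\subset Y$ be the exceptional curve, and assume $e=-Z^2\geq3$. Then $3L$ separates tangent vectors at $p$ provided $H^1(Y,3L-2Z)=0$. Since $K_Y=-Z$,
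$$3L-2Z-K_Y=3L-Z,\qquad (3L-Z)^2=9L^2-e.$$
There is no local reason for this divisor to be positive. But it equals $2L+(K_Y+L)$, and $K_Y+L=L-Z$ is nef by Proposition \ref{nef}. So the vanishing holds whatever the value of $e$.

\subsection{Example in which $3L$ is not very ample}
Let $S_1\subset\PP(1,1,2,3)$ be the del Pezzo surface
$$w^2=z(z^2-x^2y^2),$$
and let $D_1\cong\PP^1$ be the curve $z=w=0$. It passes through the two singular points $p=(1:0:0:0)$ and $p'=(0:1:0:0)$, which are of type $D_4$. We have $2(K_{S_1}+D_1)\sim0$. Near $p$ and $p'$ the pair is a crepant double cover of the plane with three concurrent lines of coefficients $1,\frac12,\frac12$. Hence it is log canonical, with different $p+p'$.

Let $S_2$ be a smooth del Pezzo surface of degree one with a nodal curve $D_2\in|-K_{S_2}|$. Identify $D_1$ with the normalization of $D_2$, so that $p$ and $p'$ go to the node. Pinching \cite{Fe} along this map gives a surface $X$, with an exact sequence
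$$0\to\OO_{S_1}(-D_1)\to\OO_X\to\OO_{S_2}\to0.$$
So $X$ is Cohen--Macaulay, and it is nodal in codimension one. The two anticanonical bundles have degree one on $D_1$, and they glue to an ample line bundle $L$. We may choose generators of $2(K_{S_i}+D_i)$ which both have residue $(dt/t)^{2}$ on $D_1$. They descend to $X$ by \cite[5.8]{Ko}. Thus $X$ is slc and $2K_X\sim0$.

Let $q$ be the common image of $p$ and $p'$. A section of $3L$ that vanishes to second order on both branches of $D_2$ at $q$ vanishes on $D_2$. Its restriction to $S_1$ is then a combination of $xz$, $yz$ and $w$. But $z$ and $w$, taken at $p$ and at $p'$, give four independent cotangent vectors at $q$ that vanish on $D_2$. Three sections cannot produce them, so $|3L|$ is not an immersion at $q$.

\section{Notation and terminology}\label{notation}

We follow \cite{Ko}. Throughout, $(X,\Delta)$ and $L$ are as in Theorem \ref{main}. A divisor and its pull-backs are denoted by the same letter. We say a Cartier divisor $M$ has \emph{level} $a$ if $M-(K_X+\Delta)-aL$ is nef. Thus $aL$ has level $a$. We say $M$ \emph{separates} a finite subscheme $\xi$ if $H^0(X,M)\to H^0(\xi,M)$ is onto.

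A \emph{component} is a component $S$ of the normalization, with its boundary $D$. The pair $(S,D)$ is log canonical. When $S$ is fixed, $L^2$ is computed on $S$. The surface $X$ is obtained by gluing along an involution $\tau$ of the normalized conductor, and $\tau$ preserves the different. On the minimal resolution $\pi:Y\to S$ we write
$$K_Y+\Gamma=\pi^*(K_S+D),\qquad \Gamma=D_Y+\sum_p B_p .$$
Here $D_Y$ is the strict transform of $D$, and $B_p$ lies over the singular point $p$ and has coefficients in $[0,1]$. We put $B_p=0$ if $p$ is smooth. The fundamental cycle over $p$ is $Z_p$. We drop the index $p$ when no confusion can arise. A divisor is \emph{antinef} over $p$ if it has degree $\leq0$ on every curve over $p$.

We recall the classification \cite[4.7, 4.15]{KM}, \cite[\S3.3]{Ko}. A singular point $p\notin D$ is rational, or else \emph{elliptic} (simple elliptic or a cusp), in which case $B=Z$. A point $p\in D$ is smooth or rational, and is of one of three kinds.
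\begin{itemize}
\item \emph{Plain.} $D$ is smooth, and the exceptional locus is a possibly empty chain met by $D_Y$ at one end. The different has coefficient $<1$.
\item \emph{Node.} $D$ has an ordinary node, and $(S,D)$ is analytically a toric surface with its toric boundary. The different has coefficient $1$ on both branches.
\item \emph{Dihedral.} $D$ is smooth. The exceptional locus is a chain $E_1,\dots,E_k$ together with two $(-2)$-curves meeting $E_k$, and $D_Y$ meets $E_1$. The coefficients of $B$ are $1$ on the chain and $\frac12$ on the other two curves. The different has coefficient $1$.
\end{itemize}

\begin{fact}\label{cycle}
Let $p\in D$ be singular. Each branch of $D_Y$ has intersection number $1$ with $Z$. The divisor $D_Y+Z$ is antinef, unless $p$ is both dihedral and Du Val. In that case
$$2B=Z+E_1,\qquad Z\cdot E_1=0,\qquad B^2=B\cdot Z=-1.$$
\end{fact}

Indeed $Z$ is reduced for a chain. At a dihedral point which is not Du Val, $Z$ has coefficient $2$ on the curves $E_i$ that follow the last one with $E_i^2\leq-3$, and coefficient $1$ elsewhere. We will also use two standard results.

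\begin{fact}[{\cite{Ar}, \cite[7.2, 12.1]{Li}}]\label{lipman}
Let $\rho$ be a resolution of a smooth or rational point, and let $F_1,F_2$ be antinef divisors. Then $R^1\rho_*\OO(-F_1)=0$ and
$$\rho_*\OO(-F_1)\cdot\rho_*\OO(-F_2)=\rho_*\OO(-F_1-F_2).$$
At a rational singular point $\pi_*\OO(-Z)=\mm_p$ and $Z\cdot(Z+K_Y)=-2$.
\end{fact}

\begin{fact}[{see \cite[\S1]{EL}}]\label{KV}
Let $N$ be an integral divisor on a smooth projective surface. Suppose $N\equiv P+\Theta$, where $P$ is nef and big and $\Theta$ has rational coefficients in $[0,1)$. Then $H^1(K+N)=0$. No normal crossing hypothesis is needed.
\end{fact}

\section{The non-klt locus}\label{locus}

Let $W_S=\pi(\lfloor\Gamma\rfloor)$. It is the union of $D$ and finitely many points, and its ideal is $\II_S=\pi_*\OO_Y(-\lfloor\Gamma\rfloor)$. Let $W\subset X$ be the union of the images of the $W_S$, with its reduced structure. A function that vanishes on the conductor descends to $X$, so
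$$\II_W=\bigoplus_S\nu_*\II_S .$$
By \cite[Theorem 1.13]{F1} $W$ is seminormal. Hence each singular point of $W$ is analytically a union of coordinate axes.

\begin{lemma}\label{lift}
We have $R^1\pi_*\OO_Y(-\lfloor\Gamma\rfloor)=0$. If $M$ has level $1$, then $H^1(S,\II_S(M))=0$, and so $H^0(X,M)\to H^0(W,M)$ is onto.
\end{lemma}

\begin{proof}
The divisor $M-\lfloor\Gamma\rfloor-K_Y$ is numerically the sum of $\{\Gamma\}$ and a nef and big divisor. So $H^1(Y,M-\lfloor\Gamma\rfloor)=0$. Now use the Leray spectral sequence, taking $M=mL$ with $m\gg0$ for the first claim.
\end{proof}

The points of $\nu^{-1}(x)$ are called the \emph{sheets} over $x\in W$. The \emph{branches} of a sheet $p$ are the branches of $D$ at $p$, and $b_p\leq2$ is their number. The branches of $W$ at $x$ are obtained from these by the identifications made by $\tau$. A branch is \emph{fixed} if $\tau$ maps it to itself. A local parameter of a branch of $W$ pulls back to an element of order two on a fixed branch, and to a local parameter otherwise. A node is \emph{folded} if $\tau$ exchanges its two branches. We set
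$$\epsilon_p=2-b_p+\#\{\text{fixed branches of }p\}.$$

\begin{lemma}\label{sheets}
Let $x\in W$.
\begin{itemize}
\item[a)] The sum of the $\epsilon_p$ over all sheets over $x$ is at most $2$. A sheet which is folded, or has $\epsilon_p=2$, is the only sheet over $x$.
\item[b)] If one sheet over $x$ is plain, then all are, and $W$ is smooth at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X$ is $S_2$, a punctured analytic neighbourhood of $x$ is connected. So the $n$ sheets are connected to each other by pairs of branches exchanged by $\tau$. This takes at least $2(n-1)$ branches that are not fixed, which gives a). Since $\tau$ preserves the different, a plain sheet can only be glued to a plain sheet. If all sheets are plain, $W$ has just one branch at $x$.
\end{proof}

\begin{prop}\label{onW}
The normalization of a curve in $W$ has at most two points over $\operatorname{Sing}W$. If $k\in\{1,2\}$ and $M$ has level $k+1$, then $M$ separates every subscheme of $W$ of length $k$.
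\end{prop}

\begin{proof}
Let $C_i$ be an irreducible curve in $W$, let $g_i$ be its geometric genus, and let $n_i$ be the number of points of its normalization over $\operatorname{Sing}W$. By Lemma \ref{sheets} the different has coefficient $1$ above these points. Hence
$$2g_i-2+n_i\leq (K_X+\Delta)\cdot C_i\leq0 .$$
For $C_i\subset\Delta$ this is adjunction. For a double curve it is adjunction together with the Hurwitz formula for the quotient by $\tau$. Thus $n_i\leq2$, and $M\cdot C_i\geq 2g_i+n_i+k-1$.

Let $C$ be a connected union of some of the $C_i$. A singular point of $C$ with $\mu$ branches contributes $\mu-1$ to the arithmetic genus. If $C$ is singular, we get
$$2p_a(C)\leq\sum(2g_i-2+2n_i)\leq\sum(2g_i+n_i),$$
and the outer inequality is clear if $C$ is smooth. So $M\cdot C\geq2p_a(C)+k-1$. The same follows for disconnected $C$. By \cite[Theorem 1.1]{CFHR}, these inequalities imply that $M|_W$ separates subschemes of length $k$. We conclude by Lemma \ref{lift}.
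\end{proof}

Write $D=D'+D''$, where $D'$ consists of the curves that $\tau$ maps to curves of the same component $S$. Since $D'$ has degree two over its image, $L\cdot D'$ is even.

\begin{lemma}\label{extend}
Let $M$ have level $1$. A section $s\in H^0(S,M)$ extends to $X$ if it vanishes on $D'$ and at the points of $D''$ over $\operatorname{Sing}W$.
\end{lemma}

\begin{proof}
The curve $D''$ maps birationally onto its image. By seminormality there is a section of $M|_W$ that is given by $s$ on $\nu(D'')$ and is zero on the rest of $W$. Lift it to $t\in H^0(X,M)$. Then $s-t|_S$ vanishes on $D$, so it extends by zero to $X$.
\end{proof}

\section{Destabilizing divisors: Reider's method}\label{reider}

In this section we fix a component $S$ and a divisor $M$ of level $a>0$.

\begin{defn}
Let $\Sigma\subset S$ be finite. Let $\sigma:Y'\to Y$ be the blow-up of finitely many points over $\Sigma$, and put $\rho=\pi\sigma$. A \emph{test divisor} is an effective integral divisor $F$ on $Y'$ that agrees with $\lfloor\Gamma\rfloor$ away from $\rho^{-1}(\Sigma)$. Its ideal is $\JJ=\rho_*\OO(-F)$. We define $\Gamma'$, $\Theta$ and $G$ by
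$$K_{Y'}+\Gamma'=\rho^*(K_S+D),\qquad \Theta=\sum_{p\notin\Sigma}\{B_p\},\qquad F-\Gamma'=G-\Theta .$$
\end{defn}

Thus $G$ is supported over $\Sigma$, and for some nef $\mathbb{Q}$-divisor $N$
$$M-F-K_{Y'}\equiv aL-G+\Theta+N.$$
The \emph{positive cone} is the component of $\{v^2>0\}$ that contains the ample classes.

\begin{prop}\label{destab}
Suppose $(aL-G)^2>0$ and $H^1(S,\JJ(M))\neq0$. Then there is an effective integral divisor $E$ on $Y'$ with the following properties, where $E'$ is the positive part of $E-\Theta$ and $\ell=L\cdot E=L\cdot E'$.
\begin{itemize}
\item[a)] $H^1(Y',M-F-E)=0$ and $\ell\geq1$.
\item[b)] $(aL-G-E')\cdot E'\leq0$.
\item[c)] $aL-G-2E'$ lies in the positive cone.
\end{itemize}
\end{prop}

\begin{proof}
The divisor $aL-G$ is big. Let $P_0+Q$ be its Zariski decomposition. By Fact \ref{KV}, $H^1(M-F-\lfloor\Theta+Q\rfloor)=0$. Choose $E$ minimal among the divisors with $0\leq E\leq\lfloor\Theta+Q\rfloor$ and $H^1(M-F-E)=0$. If $\ell=0$, then $\rho_*\OO(M-F-E)$ has finite colength in $\JJ(M)$ and has no $H^1$, against the hypothesis. This gives a).

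Let $C$ be a component of $E$. The quotient of $\OO(M-F-E+C)$ by $\OO(M-F-E)$ is $\omega_C(M-F-K_{Y'}-E)$. By minimality it has nonzero $H^1$, so
$$(aL-G+\Theta+N-E)\cdot C\leq0 .$$
Now $E'$ is supported on $E$, and $\Theta-E+E'$ is effective with no component in common with $E'$. This gives b).

By b), $(aL-G-2E')^2\geq(aL-G)^2>0$. Since $E'\leq Q$, we also have $P_0\cdot(aL-G-2E')=P_0^2>0$. This gives c).
\end{proof}

We apply the Hodge index theorem in two ways. Put $T=\rho_*E$. Let $E^0$ be the part over $\Sigma$ of the exceptional divisor $E'-\rho^*T$, where $\rho^*$ is Mumford's pull-back, and set
$$\lambda=(G+E^0)\cdot E^0 .$$

\begin{cor}\label{small}
In the situation of Proposition \ref{destab},
$$a-\frac1{L^2}\leq\lambda\leq-\frac{G^2}{4}.$$
Consequently $H^1(S,\JJ(M))=0$ for every test divisor with $-G^2<4(a-1/L^2)$.
\end{cor}

\begin{proof}
The exceptional curves span a negative definite lattice. So $\lambda\leq-G^2/4$, and b) gives $a\ell-T^2\leq\lambda$. We have $T^2\leq\ell^2/L^2$, and $\ell<aL^2/2$ by c). The function $a\ell-\ell^2/L^2$ increases in this range, so its value is at least $a-1/L^2$. For the last statement, note that $4(a-1/L^2)\leq a^2L^2$, so that $(aL-G)^2>0$.
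\end{proof}

\begin{cor}\label{large}
Put $B=\sum_{p\in\Sigma}\sigma^*B_p$ and write $G=B+2A$. Set
$$P=aL-B,\qquad c=-(B+A)\cdot A .$$
Suppose $P$ is nef, $P^2>4c$, and $H^1(S,\JJ(M))\neq0$. Then Proposition \ref{destab} applies. If $y=P\cdot(E'+A)$ is positive, then $y<2c$.
\end{cor}

\begin{proof}
We have $aL-G=P-2A$ and $c=P\cdot A-A^2$, so $(aL-G)^2=P^2-4c>0$. Inequality b) reads $y-(E'+A)^2\leq c$. Hence $y-y^2/P^2\leq c$. Intersecting the class in c) with $P$ gives $y<P^2/2$. Therefore $y/2<c$.
\end{proof}

\section{Bounds on the discrepancy divisor}\label{bounds}

\begin{lemma}\label{cone}
Either $K_Y+L$ is nef, or $Y=\PP^2$, or $Y$ is a $\PP^1$-bundle over a curve and $L$ has degree one on the fibres.
\end{lemma}

\begin{proof}
If $K_Y+L$ is not nef, by the cone theorem it is negative on a $K_Y$-negative extremal ray. If this ray were spanned by a $(-1)$-curve, $L$ would have degree zero on it. This is impossible because $\pi$ is minimal. The other two kinds of ray give the listed cases.
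\end{proof}

\begin{prop}\label{nef}
Let $B=\sum_{p\in\Sigma}B_p$ for a finite set $\Sigma\subset S$. Then $2L-B$ is nef. If $\Sigma\cap D=\emptyset$, then $L-B$ is nef.
\end{prop}

\begin{proof}
Let $J$ be the divisor in question. We may assume $B\neq0$. If $C$ is a curve over $\Sigma$, then $J\cdot C=(K_Y+D_Y)\cdot C\geq0$. On the other exceptional curves $J$ has degree zero. If $C$ is a component of $D_Y$, then, because $-(K_Y+\Gamma)$ is nef,
$$B\cdot C\leq(\Gamma-C)\cdot C\leq-(K_Y+C)\cdot C\leq2 .$$
Moreover $B\cdot C=0$ if $\Sigma\cap D=\emptyset$. So again $J\cdot C\geq0$.

For any other curve, $B\cdot C\leq\Gamma\cdot C\leq-K_Y\cdot C$, so $J\cdot C\geq(K_Y+L)\cdot C$. We are done if $K_Y+L$ is nef. Otherwise $Y$ is a $\PP^1$-bundle by Lemma \ref{cone}, and $B$ is supported on its negative section. For a fibre $f$ we have $B\cdot f\leq1=L\cdot f$. Since $f$ and the negative section span the cone of curves, $J$ is nef.
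\end{proof}

The same lemma classifies the components of degree one.

\begin{prop}\label{degone}
Suppose $L^2=1$. Then one of the following holds.
\begin{itemize}
\item[a)] $S=\PP^2$, $\deg D\leq3$, and $D'$ is zero or a conic.
\item[b)] $S$ is a Gorenstein del Pezzo surface of degree one with $L=-K_S$, or a smooth elliptic ruled surface. On $S$ the divisor $2L$ is free and $3L$ is very ample. Furthermore $L\cdot D\leq1$ and $D'=0$.
\end{itemize}
\end{prop}

\begin{proof}
The number $L\cdot K_Y$ is odd, and $L\cdot K_Y\leq-L\cdot D\leq0$. The case $Y=\PP^2$ gives a). If $K_Y+L$ is nef, then $L\cdot(K_Y+L)=0$. So $K_Y\equiv-L$ by the Hodge index theorem, and $S$ is a del Pezzo surface.

Otherwise $Y$ is a $\PP^1$-bundle over a curve of genus $g$, with $2g-2=L\cdot(K_Y+L)\leq0$. If $g=0$, then $L^2=1$ forces $L$ to contract a $(-1)$-curve, which is excluded. So $g=1$. If $S$ is singular, it is the elliptic cone of degree one, which is a Gorenstein del Pezzo surface.

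In these cases $L\cdot K_S=-1$. So $L\cdot D\leq1$, and $D'=0$ by parity. A Gorenstein del Pezzo surface of degree one is a sextic in $\PP(1,1,2,3)$, with $-2K_S$ free and $-3K_S$ very ample \cite{HW}. On the smooth ruled surface $-K_S$ is nef: if $D\neq0$, then $D\equiv-K_S$ is an irreducible curve of square zero. So $mL-K_S$ has square $m^2+2m$ and degree at least $m$ on every curve, and Reider's theorem \cite{R} gives the claim.
\end{proof}

\section{Base points}\label{free}

\begin{prop}\label{offW}
Let $M$ have level $a$, and let $S$ be a component.
\begin{itemize}
\item[a)] If $a-1/L^2>1$, then $H^0(\II_S(M))$ has no base point on $S\setminus W_S$.
\item[b)] If $a-1/L^2\geq5/2$, it separates pairs of points of $S\setminus W_S$, and tangent vectors at smooth points of $S\setminus W_S$.
\end{itemize}
\end{prop}

\begin{proof}
Blow up a smooth point $p\notin W_S$, with exceptional curve $R$. The ideals $\mm_p$ and $\mm_p^2$ correspond to $G=2R$ and $G=3R$, with $-G^2=4$ and $9$. A singular point $p\notin W_S$ is rational, and $\mm_p$ corresponds to $G=Z-B$. As in \cite{KaM},
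$$(Z-B)^2=(Z-B)\cdot(Z+K_Y)=-2+K_Y\cdot(Z-B)\geq-2 .$$
So $-G^2\leq4$ in a), and $-G^2\leq9$ in b). Apply Corollary \ref{small}.
\end{proof}

\begin{lemma}\label{offWone}
Let $L^2=1$ on $S$, and let $k\in\{1,2\}$. If $k=2$, assume $S$ is not special. Then $(k+1)L$ separates every subscheme of $S\setminus W_S$ of length $k$. If $k=2$ and $S\neq\PP^2$, then $\nu$ embeds $S$ in $X$, and $H^0(X,3L)\to H^0(S,3L)$ is onto.
\end{lemma}

\begin{proof}
Suppose $S=\PP^2$. By Lemmas \ref{sheets} and \ref{extend}, a form of degree $k+1$ extends to $X$ if it vanishes on $D'$ and at the nodes of $D$. If $D$ contains a conic, we may choose one that contains $D'$ and all the nodes. The multiples of its equation then separate subschemes of length $k$ away from $D$. Otherwise $D'=0$ and $D$ has at most one node, and the claim is clear.

Suppose $S\neq\PP^2$. Then $D$ is zero or irreducible, and $D'=0$. By Proposition \ref{onW} at most two points of $D$ lie over $\operatorname{Sing}W$. If there are two, they are dihedral, so $S$ is a del Pezzo surface with Du Val singularities and $D$ is smooth and rational.

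If $k=2$, these points have distinct images, because $S$ is not special. So $\nu|_S$ is injective. It is unramified, since no branch is fixed and no node is folded. Hence it is an embedding. Given $s\in H^0(S,3L)$, Proposition \ref{onW} provides a section on $X$ with the same values at these points. The difference extends by Lemma \ref{extend}. So restriction to $S$ is onto, and Proposition \ref{degone} applies. The same argument works for $k=1$ if there is at most one such point.

It remains to treat $k=1$ with two dihedral points $p,p'$. The system $|2L|$ maps $S$ two to one onto a quadric cone, and a singular point of $S$ is alone in its fibre. The images of $p$ and $p'$ do not lie on a ruling. Otherwise a curve of $|L|$ would contain both points. Since $L\cdot D=L^2=1$, that curve would equal $D$, which is not Cartier at $p$. Therefore the sections of $2L$ that vanish at $p$ and $p'$ have no other common zero. They extend to $X$ by Lemma \ref{extend}.
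\end{proof}

\begin{cor}\label{twoL}
The divisor $mL$ is base point free for $m\geq2$.
\end{cor}

\begin{proof}
On $W$ use Proposition \ref{onW}. Away from $W$ use Proposition \ref{offW}a, or Lemma \ref{offWone} when $m=2$ and $L^2=1$.
\end{proof}

\section{Tangent spaces along the non-klt locus}\label{local}

Fix $x\in W$. In this section local rings and ideals are completed. For a sheet $p$ over $x$, let $\II_p$ be the ideal of $W_S$ at $p$, and put $\fa_p=\mm_x\OO_{S,p}$. Then
$$\II_{W,x}=\bigoplus_p\II_p,\qquad \bigoplus_p\fa_p\II_p=\mm_x\II_{W,x}\subset\mm_x^2 .$$
Since $W$ is seminormal, for each of its branches at $x$ there is a function in $\mm_x$ which is a local parameter on that branch and is zero on the others. So $\fa_p\supset\II_p+\mm_p^2$. If $p$ is not folded, $\fa_p$ consists of the elements of $\mm_p$ that have order at least two on each fixed branch. If $p$ is folded, $\fa_p$ contains an element of order one on both branches.

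\begin{lemma}\label{square}
\begin{itemize}
\item[a)] If $p$ is smooth, is not folded, and has $\epsilon_p\leq1$, then $\mm_p\II_p\subset\mm_x^2$.
\item[b)] If in addition $\epsilon_p=0$, then $\II_p\subset\mm_x^2$, unless both branches of $p$ are glued to those of one other smooth node.
\item[c)] If $p$ is a folded node which is singular and not Du Val, then $\fa_p\II_p=\mm_p\II_p$.
\end{itemize}
\end{lemma}

\begin{proof}
At a singular node, let $u_0,\dots,u_r$ be the monomial generators of the maximal ideal, in their natural order. Then $r\geq2$, with equality exactly in the Du Val case. The ideal of $D$ is $\II=(u_1,\dots,u_{r-1})$, and the equations of a cyclic quotient singularity \cite{Ri} give $u_iu_j\in\II^2$ for $j-i\geq2$.

In c), the ideal $\mm_p\II_p$ is generated modulo $\II_p^2$ by $u_0u_1$ and $u_{r-1}u_r$. The ideal $\fa_p$ contains $\alpha u_0+\beta u_r$ with $\alpha\beta\neq0$. Since $r\geq3$, multiplying this element by $u_1$ and by $u_{r-1}$ gives the two generators.

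If $p$ is not a node, a) holds because $\fa_p=\mm_p$. So let $p$ be a smooth node as in a). Its branches lie over distinct branches of $W$. Let $f_1,f_2\in\mm_x$ be the functions attached to these two branches, and let $q$ be another sheet.

If $q$ has a branch over at most one of the two, then one of the $f_i$ lies in $\II_q$, so $f_1f_2\in\fa_q\II_q$. If $q$ has branches over both, then $\epsilon_p=0$. Now a) is clear because $\fa_p=\mm_p$, and for b) we may assume that $q$ is singular. In that case $f_1f_2\in(u_0u_r)+\mm_q\II_q=\fa_q\II_q$.

Hence the component of $f_1f_2$ at $p$ lies in $\mm_x^2$. If $\epsilon_p=0$, it generates $\II_p$, and $\fa_p=\mm_p$. This gives b). If $\epsilon_p=1$, there are coordinates in which $\II_p=(uv)$ and $\fa_p=(u^2,v)$. Then $f_1f_2$ is a nonzero multiple of $u^2v$ modulo $\fa_p\II_p$, so it spans $\mm_p\II_p/\fa_p\II_p$. This gives a).
\end{proof}

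We now choose test divisors whose ideals lie in $\mm_x^2$. We call $x$ \emph{sporadic} in the five cases below, and we choose $F$ over each sheet as indicated. Here $R$ is the exceptional curve of the blow-up of a smooth sheet.
\begin{enumerate}
\item The only sheet is smooth, and is folded or has $\epsilon_p=2$. Take $F=\rho^*D+2R$. Then $\JJ_p=\mm_p^2\II_p$ and $G=3R$.
\item The sheets are two smooth nodes, glued along both branches. Take $F=\rho^*D+R$ at each. Then $\JJ_p=\mm_p\II_p$ and $G=2R$ at each.
\item The only sheet is a folded Du Val node. Take $F=D_Y+3Z$. Then $\JJ_p=\mm_p^2\II_p$ and $G=2Z$.
\item The only sheet is a dihedral Du Val point whose branch is fixed. Take $F=(D_Y+2B)+2B$, so that $G=3B$. Both summands are antinef. The ideal of the first lies in $\II_p$. The ideal of the second lies in $\fa_p$, because $2B\cdot D_Y=2$. So $\JJ_p\subset\fa_p\II_p$.
\item The only sheet is elliptic, with $Z^2=-2$ or $-1$. Take $F=3Z$ or $4Z$ respectively, so that $G=2Z$ or $3Z$. The graded ring of the filtration $\pi_*\OO(-nZ)$ is generated in degrees at most $2$, respectively $3$ \cite[4.23--4.25]{Re}. So $\JJ_p\subset\mm_p^2$.
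\end{enumerate}
In every sporadic case $-G^2\leq9$ in total.

\begin{prop}\label{table}
Suppose $x\in W$ is neither sporadic nor elliptic, and let $S$ be a component. There are a set $\Sigma\subset S\cap\nu^{-1}(x)$ and test divisors $F_0$ and $F=F_0+H$, both antinef over $\Sigma$, with the following properties.
\begin{itemize}
\item[a)] $\rho_*\OO(-F_0)=\II_S$, and $\fa_p\subset\rho_*\OO(-H)$ for $p\in\Sigma$.
\item[b)] The ideal $\JJ$ of $F$ satisfies $\JJ_p\subset\mm_x^2$ for every sheet $p\in S$ over $x$.
\item[c)] With the notation of Corollary \ref{large} for $F$, we have $c\leq2$.
\item[d)] If $A'$ is the part of $F_0-\Gamma'$ over $\Sigma$, then $P\cdot A'\leq P\cdot A+1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ consist of the sheets in $S$ other than the smooth ones with $\epsilon_p=0$. For the omitted sheets b) is Lemma \ref{square}b. Over $p\in\Sigma$ we distinguish three cases, and we write $c_p$ for the contribution of $p$ to $c$.

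\smallskip\noindent\textbf{Case 1:} $p$ is smooth, so $\epsilon_p=1$. Blow up $p$, and take $F_0=\rho^*D$ and $H=R$. Then $\JJ_p=\mm_p\II_p$, and Lemma \ref{square}a applies. We find $A=A'=R$ and $c_p=1$.

\smallskip\noindent\textbf{Case 2:} $p$ is dihedral and Du Val. Its branch is not fixed, so $\epsilon_p=1$ and $\fa_p=\mm_p$. Take $F_0=D_Y+2B$ and $H=Z$. For $f\in\II_p$, the divisor $\operatorname{div}f-D_Y-Z$ is effective and has degree $-1$ on $E_1$, so it contains $E_1$. Hence $F_0$ has ideal $\II_p$, and $\JJ_p=\mm_p\II_p$. We find $A=Z/2$ and $A'=B$. Fact \ref{cycle} gives $c_p=1$ and $P\cdot(A'-A)=\frac12$.

\smallskip\noindent\textbf{Case 3:} $p$ is any other rational singular point. For each fixed branch, blow up the point where it meets the exceptional locus of $\pi$. Let $R$ be the sum of the new curves, and take
$$F_0=\sigma^*(D_Y+Z),\qquad H=\sigma^*Z+R .$$
Both are antinef, by Fact \ref{cycle} when $p\in D$ and trivially otherwise. The ideal of $F_0$ is $\II_p$, because $\II_p\subset\mm_p$. Each branch meets $Z$ once, so the ideal of $H$ consists of the elements of $\mm_p$ of order at least two on the fixed branches. By Fact \ref{lipman}, and Lemma \ref{square}c if $p$ is folded, $\JJ_p=\fa_p\II_p$. Since $\Gamma'=\sigma^*\Gamma-R$, we find $A=A'=\sigma^*(Z-B)+R$ and
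$$c_p=-Z\cdot(Z-B)-R^2=-Z\cdot(Z+K_Y+D_Y)-R^2=\epsilon_p .$$

In all cases $c_p=\epsilon_p$. By Lemma \ref{sheets}a, $c\leq2$ and Case 2 occurs at most twice. This proves c) and d).
\end{proof}

\section{Very ampleness of adjoint line bundles}\label{va}

\begin{lemma}\label{criterion}
A divisor $M$ of level $3$ is very ample if every component $S$ satisfies the following two conditions.
\begin{itemize}
\item[(I)] $M$ separates every subscheme of $S\setminus W_S$ of length two.
\item[(II)] For every $x\in W$, each element of $(\nu_*\II_S)_x$ is congruent modulo $\mm_x^2$ to the germ of a global section of $M$, in a local trivialization.
\end{itemize}
\end{lemma}

\begin{proof}
Subschemes of $W$ of length two are separated by Proposition \ref{onW}. By Proposition \ref{offW}a, for $p\in S\setminus W_S$ there is a section that is nonzero at $p$ and vanishes on $W$ and on the other components. Together with (I), this leaves only the tangent vectors at points $x\in W$. The sections vanishing at $x$ span $\mm_x/(\II_W+\mm_x^2)$ by Proposition \ref{onW}, and they span $(\II_W+\mm_x^2)/\mm_x^2$ by (II).
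\end{proof}

\begin{prop}\label{good}
Let $M$ have level $a$. Suppose $a=4$, or $a=3$ and $L^2\geq2$ on $S$. Then $S$ satisfies \textup{(I)} and \textup{(II)}.
\end{prop}

\begin{proof}[Proof of \textup{(I)}]
Note that $a-1/L^2\geq5/2$. By Proposition \ref{offW}b we need only consider tangent vectors at a singular point $p\notin W_S$. Take $Y'=Y$ and $F=2Z$ over $p$, so that $\JJ_p=\mm_p^2$. Suppose $H^1(S,\JJ(M))\neq0$.

Here $A=Z-B\geq0$ and $c=2$. By Proposition \ref{nef}, $P=(a-1)L+(L-B)$ is nef and $P^2\geq(a^2-1)L^2>8$. Corollary \ref{large} gives $(a-1)\ell\leq y<4$, so $\ell=1$. Thus $E$ has a single nonexceptional component $C$, of multiplicity one, with $L\cdot C=1$. We will show that $\lambda\leq2$, which contradicts Corollary \ref{small}.

Let $\mu:Y\to S'$ contract only the curves over $p$, and put $C'=\mu(C)$. Since $2L$ is free, $C'$ is a double cover of $\PP^1$. Hence $\omega_{C'}$ is invertible. The residue map $\OO_{S'}(K_{S'}+C')\to\omega_{C'}$ is onto. Choose a rational section of $K_{S'}+C'$ which is regular at $p$ and has nonzero residue, the residue being a generator at $p$ if $p\in C'$. Its divisor is effective near $p$. Away from $p$ it cuts on $C'$ the divisor of the residue. Therefore
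\begin{equation}\label{adj}
2p_a(C')-2\leq(K_{S'}+C')\cdot C' .
\end{equation}

Let $V$ be the sum of $C$, of $Z$, and of the part of $E$ over $p$. The sheaf $\mu_*\OO(-V)$ has finite colength in the ideal of $C'$, so $\chi(\OO_Y(-V))\leq\chi(\II_{C'})$. As $p$ is rational, it follows that $p_a(V)\leq p_a(C')$. On the other hand $V=\mu^*C'+E^0+Z$ and $K_Y=\mu^*K_{S'}-B$. Hence
\begin{align*}
2p_a(V)-2&=(K_{S'}+C')\cdot C'+(E^0+Z-B)\cdot(E^0+Z)\\
&=(K_{S'}+C')\cdot C'+\lambda-2 .
\end{align*}
Comparing with \eqref{adj} we get $\lambda\leq2$.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
It is enough to find a test divisor with $H^1(S,\JJ(M))=0$, and with $\JJ_p\subset\mm_x^2$ for all sheets $p\in S$ over $x$. Then $H^0(\II_S(M))$ maps onto $\II_S/\JJ$, and its elements extend by zero to $X$.

If $x$ is sporadic, then $-G^2\leq9<4(a-1/L^2)$, and Corollary \ref{small} applies. If $x$ is elliptic with $Z^2\leq-3$, take $F=2Z$. Its ideal is $\mm_x^2$ by \cite[Theorem 3.13]{La}, and $G=B$. The divisor $aL-B$ is nef and big by Proposition \ref{nef}, so Fact \ref{KV} gives the vanishing.

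In the remaining cases take $F=F_0+H$ from Proposition \ref{table}, and suppose $H^1(S,\JJ(M))\neq0$. By Proposition \ref{nef}, $P$ is nef and $P^2\geq(a^2-4)L^2\geq10>4c$. So Corollary \ref{large} provides a divisor $E$ with $y<4$. We now bound $y$ from below.

The sheaves $R^1\rho_*\OO(-F)$ and $R^1\rho_*\OO(-F_0)$ vanish, by Fact \ref{lipman} over $\Sigma$ and by Lemma \ref{lift} elsewhere. Since $H^1(M-F-E)=0$, we have $H^1(E,M-F)\neq0$. The sheaf $R^1\rho_*\OO_E(-F)$ is a quotient of $R^1\rho_*\OO(-F)$, so
$$H^1(S,\rho_*\OO_E(M-F))\neq0 .$$

By Corollary \ref{twoL}, $|2L|$ defines a finite morphism on $X$. So there is a section $s$ of $2L$ that vanishes at $x$ and is not identically zero on any curve of $\rho(E)$. By Proposition \ref{table}a it gives a section of $2L-H$ on $Y'$. Multiplication by $s$ is a map
$$\rho_*\OO_E(M-2L-F_0)\longrightarrow\rho_*\OO_E(M-F)$$
which is an isomorphism outside a finite set. It is therefore onto on $H^1$. It follows that $H^1(E,M-2L-F_0)\neq0$.

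Now $M-2L$ has level $1$, so $H^1(Y',M-2L-F_0)=H^1(S,\II_S(M-2L))=0$. Hence $H^2(Y',M-2L-F_0-E)\neq0$. By duality the class
$$K_{Y'}+F_0+E-M+2L\equiv E-\Theta+A'-(a-2)L-N$$
is effective. Intersect it with the nef divisor $P$. Using $E'\geq E-\Theta$ and Proposition \ref{table}d, we obtain
$$y\geq P\cdot(E'+A')-1\geq a(a-2)L^2-1\geq5 .$$
This is a contradiction.
\end{proof}

Theorem \ref{adjoint} follows from Lemma \ref{criterion} and Proposition \ref{good}. Together with Corollary \ref{twoL}, it gives Theorem \ref{main}a.

\section{Very ampleness of $3L$}

\begin{proof}[Proof of Theorem \ref{main}b]
Assume first that no component is special. By Lemma \ref{criterion}, Proposition \ref{good} and Lemma \ref{offWone}, it only remains to check (II) for $M=3L$ on a component with $L^2=1$. Let $x\in W$ have a sheet in $S$.

\smallskip\noindent\textbf{Case 1:} $S\neq\PP^2$. By Lemma \ref{offWone}, $S$ is embedded in $X$ and all sections of $3L$ on $S$ extend. So $x$ has exactly one sheet $p$ in $S$. If it has no other sheet, then $X=S$ near $x$, and (II) holds because $3L$ is very ample on $S$.

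Otherwise $p\in D$. It is smooth or Du Val, is not folded, and has no fixed branch, so $\fa_p=\mm_p$. The test divisors in the proof of Proposition \ref{table} then have ideal $\mm_p\II_p$, and $-G^2=-B^2+4c$. This number is $4$ at a smooth point, less than $5$ at a plain Du Val point, $2$ at a Du Val node, and $5$ at a dihedral Du Val point. It is always less than $4(a-1/L^2)=8$, so Corollary \ref{small} gives (II).

\smallskip\noindent\textbf{Case 2:} $S=\PP^2$, and no sheet over $x$ lies on $D''$. Then all the sheets lie on the conic $D'$ of $S$. By Lemmas \ref{sheets} and \ref{square}, it suffices to generate either $\II_p/\mm_p^2\II_p$ at one sheet, or $\II_p/\mm_p\II_p$ at two sheets at most. The equation of $D'$ generates $\II_S$ at these points, so its products with linear forms do this. They extend to $X$ by Lemma \ref{extend}, because $D'$ contains all the nodes of $D$.

\smallskip\noindent\textbf{Case 3:} $S=\PP^2$, and some sheet over $x$ lies on $D''$. Then no sheet is folded or has $\epsilon_p=2$. So $\mm_p\II_p\subset\mm_x^2$ for every sheet $p\in S$. Since $\II_S(3L)$ is generated by its sections, (II) holds if at most one sheet $p\in S$ has $\II_p\not\subset\mm_x^2$.

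Suppose there are two such sheets. They cannot be two nodes glued along both branches, or two plain sheets, since then they would be the only sheets and neither would lie on $D''$. By Lemmas \ref{sheets}b and \ref{square}b, they are nodes with one fixed branch each. A fixed branch lies on a $\tau$-invariant curve, which has even degree. So $D'$ is a smooth conic, $D''$ is a line, and $\tau$ fixes the two points of $D'\cap D''$ on the conic. Thus $S$ is special, contrary to our assumption.

\smallskip
Conversely, let $S$ be special, put $x=\nu(p)=\nu(p')$, and suppose $3L$ is very ample. Every element of $\II_p\oplus\II_{p'}$ is then congruent modulo $\mm_x^2$ to a global section $s$. Each curve of $\nu(D)$ has degree one with respect to $L$, and has two branches at $x$. The section $s$ has order at least two on both branches, so it vanishes on the curve. Therefore the map
$$H^0(S,\II_S(3L))\longrightarrow \II_p/(\II_p\cap\fa_p^2)\oplus\II_{p'}/(\II_{p'}\cap\fa_{p'}^2)$$
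is onto.

In case (i) the source has dimension $7-4=3$, by Lemma \ref{lift}. The target has dimension $4$, because $\fa_p=\mm_p$ and $D$ is smooth at points of embedding dimension three. In case (ii) the source has dimension $1$. Here $\II_p=(uv)$ and $\fa_p=(u^2,v)$, so the target has dimension $2$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Suppose $S$ is special. Then $K_S+D\equiv0$, so $-(K_X+\Delta)$ is not ample. The sheets $p$ and $p'$ can be connected only through branches of $D''$, so $X$ is reducible.

Finally, $K_X+\Delta$ is not Cartier. In case (i), $K_S+D$ is not Cartier at $p$. In case (ii), a local generator of $K_X+\Delta$ would have as its residue on the conic a form with a simple pole at $p$. This form would be anti-invariant under $\tau$ by \cite[5.8]{Ko}. That is impossible, since $\tau$ fixes $p$ and so preserves the residue of the form at $p$.
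\end{proof}

\begin{thebibliography}{CFHR}

\bibitem[A]{A} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002).

\bibitem[AET]{AET} V. Alexeev, P. Engel and A. Thompson, \emph{Stable pair compactification of moduli of K3 surfaces of degree 2}, J. Reine Angew. Math. 799 (2023).

\bibitem[AN]{AN} V. Alexeev and I. Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. 51 (1999).

\bibitem[Ar]{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).

\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. 6 (1993).

\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).

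\bibitem[F1]{F1} O. Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1 (2014).

\bibitem[F2]{F2} O. Fujino, \emph{Effective basepoint-free theorem for semi-log canonical surfaces}, Publ. Res. Inst. Math. Sci. 53 (2017).

\bibitem[HW]{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).

\bibitem[KaM]{KaM} T. Kawachi and V. Ma\c{s}ek, \emph{Reider-type theorems on normal surfaces}, J. Algebraic Geom. 7 (1998).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[La]{La} H. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. 99 (1977).

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

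\bibitem[LR1]{LR1} W. Liu and S. Rollenske, \emph{Pluricanonical maps of stable log surfaces}, Adv. Math. 258 (2014).

\bibitem[LR2]{LR2} W. Liu and S. Rollenske, \emph{$5I(K_X+\Delta)$ is very ample on stable log surfaces}, arXiv:2611.13381.

\bibitem[Ma]{Ma} A. Mayer, \emph{Families of K-3 surfaces}, Nagoya Math. J. 48 (1972).

\bibitem[Re]{Re} M. Reid, \emph{Chapters on algebraic surfaces}, in Complex algebraic geometry, IAS/Park City Math. Ser. 3, 1997.

\bibitem[R]{R} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ri]{Ri} O. Riemenschneider, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. 209 (1974).

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Sa]{Sa} F. Sakai, \emph{Reider--Serrano's method on normal surfaces}, in Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, 1990.

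\bibitem[SB]{SB} N. Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in The birational geometry of degenerations, Progr. Math. 29, 1983.

\end{thebibliography}

\end{document}
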